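\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Anti-classification of diffeomorphisms]{A short proof of
anti-classification for conjugacy of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peng's theorem that, on a manifold of dimension at
least $2$, topological conjugacy of $C^\infty$-diffeomorphisms is not
classifiable by countable structures. The proof uses a single family of
spiralling flows, parametrized by a vector space. It applies to smooth
conjugacy as well, and the same method works for minimal
$C^\infty$-diffeomorphisms of the $2$-torus.
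\end{abstract}

\maketitle

\section{Introduction}

Classification problems are compared by Borel reducibility (see \cite{Gao}).
Given equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, one says
that $E$ is \textbf{Borel reducible} to $F$ if some Borel map $\Phi:X\to Y$
satisfies
$$
x\,E\,x'\iff \Phi(x)\,F\,\Phi(x').
$$
If $F$ can be taken to be the orbit relation of a Borel action of the
permutation group $S_\infty$, then $E$ is \textbf{classifiable by countable
structures}. When this fails, no Borel assignment of countable groups, graphs
or similar objects, taken up to isomorphism, is a complete invariant for $E$.

The problem of classifying diffeomorphisms up to topological conjugacy goes
back to Smale \cite{Smale}. For homeomorphisms, Hjorth \cite{Hjorth} showed
that countable structures suffice on the interval but not on the square. For
diffeomorphisms, Foreman and Gorodetski \cite{FG} showed that topological
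conjugacy
\begin{enumerate}
\item has no complete numerical invariants in dimension at least $2$;
\item is not Borel in dimension at least $5$.
\end{enumerate}
They asked whether it is classifiable by countable structures, and Peng
\cite{Peng} gave a negative answer. Our purpose is to prove his theorem more
simply. It is the first assertion below; the second comes from the same proof.

\begin{theorem}\label{main}
Let $M$ be a smooth manifold with $\dim(M)\geq 2$. Topological conjugacy of
$C^\infty$-diffeomorphisms of $M$ is not classifiable by countable structures.
Neither is any equivalence relation lying between smooth conjugacy and
topological conjugacy.
\end{theorem}

Peng's proof, which builds on \cite{FG}, encodes a sequence of reals in the
positions of infinitely many disks, each carrying a twist. One has to check
smoothness where the disks accumulate, recognize their centers by means of
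periodic points, and paste together infinitely many homeomorphisms that move
the disks. Hjorth's turbulence theorem then enters through the relation
$[0,1]^\omega/c_0$.

We also use Hjorth's theorem, but we encode nothing and paste nothing. We take
the time-one maps $f_g$ of the vector fields
$$
\eta(t)^2\,\partial_t+g(t)\,\partial_\theta
$$
on a cylinder, where $\eta$ is a fixed bump function and $g$ ranges over a
vector space $V$. Rotating the slices of the cylinder translates $g$ by the
elements of a dense subspace of $V$. So a classification would make comeagerly
many $f_g$ conjugate, and their iterates would converge along a common
subsequence. This convergence is an additive condition on $g$, so it would hold
for all $g$. It already fails for a multiple of $\eta$.

The proof occupies Sections \ref{prelim}--\ref{proof}. The last two sections
are complements and are not needed for it. Section \ref{czero} recovers Peng's
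reduction of $[0,1]^\omega/c_0$ inside our family. Section \ref{torus} concerns
minimal systems. Peng proved that conjugacy of minimal rotations of the
$2$-torus is not amenable \cite{Peng}, a separate result that we do not
revisit, and later that minimal \emph{homeomorphisms} of the $2$-torus are not
classifiable by countable structures \cite{Peng2}. To our knowledge the smooth
version of the latter result is new.

\begin{theorem}\label{minimal}
Topological conjugacy of minimal area-preserving $C^\infty$-diffeomorphisms of
the $2$-torus is not classifiable by countable structures.
\end{theorem}

Several ingredients are borrowed. Lemma \ref{linear} is the standard argument
for the turbulence of $\R^\omega/c_0$ and similar quotients
\cite[Chapter 3]{Hjorth}. Separating conjugacy classes by the behavior of
iterates along a subsequence is a familiar device in ergodic theory (see
\cite{delJunco}, \cite{FW}), and convergent subsequences of marked points serve
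this purpose in \cite{Peng}. Category arguments in a closure of coboundaries
appear in \cite{GW}, and turbulence for measurable cocycles appears in
\cite{Kechris}. For $C^1$-conjugacy on the interval, non-classifiability is
proved in \cite{HV}.

\section{Preliminaries}\label{prelim}

We write $\Diff(M)$ for the Polish space of $C^\infty$-diffeomorphisms of $M$,
with the topology of $C^\infty$ convergence on compact sets.

Let a Polish group $G$ act continuously on a Polish space $X$. For an open set
$U\ni x$ and a neighborhood $N$ of the identity, the \textbf{local orbit}
$\mathcal O(x,U,N)$ consists of the points that can be reached from $x$ by
applying finitely many elements of $N$ in succession without leaving $U$. The
action is \textbf{turbulent} if all orbits are dense and meager and all local
orbits are somewhere dense. We use Hjorth's theorem in the following form.

\begin{theorem}[{\cite[Theorem 3.18]{Hjorth}; see also
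\cite[Chapter 10]{Gao}}]\label{hjorth}
Let $G$ act turbulently on $X$, and let $S_\infty$ act in a Borel way on a
Polish space $Y$. If a Borel map $X\to Y$ sends each $G$-orbit into an
$S_\infty$-orbit, then it sends some comeager set into a single
$S_\infty$-orbit.
\end{theorem}

\begin{lemma}\label{linear}
Let $V$ be a separable Fr\'echet space and $L:V\to V$ a continuous linear map
with dense range. Let $E$ be an equivalence relation on $V$ such that
$g\,E\,(g+Lw)$ for all $g,w\in V$. If $E$ is classifiable by countable
structures, then $E$ has a comeager class.
\end{lemma}

\begin{proof}
If $L$ is onto, then $E$ has only one class. Otherwise $LV$ is meager, by the
open mapping theorem \cite[Theorem 2.11]{Rudin}, so the action $w\cdot g=g+Lw$
of $V$ on itself has dense meager orbits. Let $U\ni g$ be open and convex, and
let $N$ be a neighborhood of $0$. If $g+Lw\in U$, choose $m$ with $w/m\in N$.
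The points $g+\frac jm Lw$, $0\leq j\leq m$, all lie in $U$. Hence
$\mathcal O(g,U,N)$ contains $U\cap(g+LV)$, which is dense in $U$. Thus the
action is turbulent. Apply Theorem \ref{hjorth} to a map that classifies $E$.
\end{proof}

\section{Auxiliary flows}\label{flows}

Let $d=\dim(M)\geq2$. Using a punctured coordinate ball, identify an open
subset of $M$ with the cylinder $\R\times S^{d-1}$. View $S^{d-1}$ as the unit
sphere of $\mathbb C\times\R^{d-2}$, put $R_\theta(z,y)=(e^{i\theta}z,y)$, and
let $\partial_\theta$ be the vector field generating these rotations.

Let $V$ be the separable Fr\'echet space of $C^\infty$ functions $\R\to\R$ that
vanish outside $(-1,1)$. Fix $\eta\in V$ that is positive on $(-1,1)$. For
$g\in V$, the vector field $\eta(t)^2\partial_t+g(t)\partial_\theta$ has
compact support in the cylinder, so it extends by zero to $M$. Let
$f_g\in\Diff(M)$ be its time-one map. If $(T_s)$ is the flow of
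$\eta^2\partial_t$ on $\R$, then
\begin{equation}\label{iterates}
f_g^n(t,v)=\bigl(T_nt,\;R_{A_n(g,t)}v\bigr),\qquad\text{where}\quad
A_n(g,t)=\int_0^n g(T_st)\,ds .
\end{equation}
The case $n=1$ shows that $g\mapsto f_g$ is continuous. Every point outside
$(-1,1)\times S^{d-1}$ is fixed by $f_g$.

The curve $\tau(s)=T_s0$ is an increasing bijection from $\R$ onto $(-1,1)$.
The angle swept out along it is the linear functional
$$
\ell_n(g)=A_n(g,0)=\int_0^n g(\tau(s))\,ds .
$$
We need one lemma to produce conjugacies and one to rule them out.

\begin{lemma}\label{conjugacy}
Let $g_1,g_2\in V$, and let $u:\R\to\R$ be continuous and compactly supported.
Suppose that on $(-1,1)$ the function $u$ is smooth and $g_2-g_1=\eta^2u'$.
Then the homeomorphism $h(t,v)=(t,R_{u(t)}v)$, extended by the identity to $M$,
satisfies $hf_{g_1}=f_{g_2}h$. If $u$ is smooth on $\R$, then $h\in\Diff(M)$.
\end{lemma}

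\begin{proof}
Only points $(t,v)$ with $|t|<1$ need checking. For these,
$$
A_1(g_2,t)-A_1(g_1,t)=\int_0^1\frac{d}{ds}\,u(T_st)\,ds=u(T_1t)-u(t).
$$
By \eqref{iterates}, this says that $hf_{g_1}(t,v)=f_{g_2}h(t,v)$.
\end{proof}

\begin{lemma}\label{invariant}
Let $n_k\to\infty$. If $f_{g_1}$ and $f_{g_2}$ are topologically conjugate and
$e^{i\ell_{n_k}(g_1)}$ converges, then $e^{i\ell_{n_k}(g_2)}$ converges.
\end{lemma}

\begin{proof}
Pointwise convergence of $f^{n_k}$ on $M$ is preserved by topological
conjugacy. So it is enough to show that $f_g^{n_k}$ converges pointwise if and
only if $e^{i\ell_{n_k}(g)}$ converges.

For ``only if'', take $t=0$ and $v=(1,0)$ in \eqref{iterates}. For ``if'', we
need only consider points $(t,v)$ with $t=\tau(a)$ for some $a\in\R$. Then
$T_nt\to1$ and
$$
A_n(g,t)=\ell_n(g)-\int_0^a g(\tau(s))\,ds+\int_n^{n+a}g(\tau(s))\,ds .
$$
The last integral tends to $0$, because $g(\tau(s))\to g(1)=0$. Hence
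$e^{iA_{n_k}(g,t)}$ converges, and so does $f_g^{n_k}(t,v)$.
\end{proof}

\section{Conjugacy of diffeomorphisms in dimension at least two}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sim$ be an equivalence relation on $\Diff(M)$ that contains smooth
conjugacy and is contained in topological conjugacy. Suppose that it is
classifiable by countable structures. Since $g\mapsto f_g$ is continuous, so is
the relation $E$ on $V$ defined by $g_1\,E\,g_2\iff f_{g_1}\sim f_{g_2}$.

Put $Lw=\eta^2w$. The range of $L$ contains every element of $V$ with compact
support in $(-1,1)$. It is therefore dense, since $g(\lambda\,\cdot)\to g$ in
$V$ as $\lambda\downarrow1$. Every $w\in V$ agrees on $(-1,1)$ with the
derivative of a compactly supported smooth function, so $g\,E\,(g+Lw)$ by Lemma
\ref{conjugacy}. Lemma \ref{linear} now gives a comeager $E$-class $C$. As $C$
meets each of its translates, $C-C=V$.

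Fix $g_0\in C$. By compactness of the circle, choose $n_k\to\infty$ such that
$e^{i\ell_{n_k}(g_0)}$ converges. Then $e^{i\ell_{n_k}(g)}$ converges for every
$g\in C$, by Lemma \ref{invariant}. By linearity of $\ell_n$, it converges for
every $g\in C-C=V$.

Take $g=r\eta$ with $r\in\R$. We find that $\chi(r)=\lim_k e^{ira_k}$ exists
for every $r$, where
$$
a_k=\ell_{n_k}(\eta)=\int_0^{\tau(n_k)}\frac{dt}{\eta(t)} .
$$
Since $\tau(n_k)\to1$ and $\eta(t)=O(1-t)$, we have $a_k\to\infty$. Dominated
convergence and the Riemann--Lebesgue lemma give
$$
1=\int_0^1|\chi(r)|^2\,dr
 =\lim_k\int_0^1\overline{\chi(r)}\,e^{ira_k}\,dr=0,
$$
a contradiction.
\end{proof}

\section{A reduction from $c_0$}\label{czero}

Peng deduces his theorem from the statement below, which also follows from the
two lemmas of Section \ref{flows}. The use of a dense reference sequence at the
end of the proof is his.

\begin{theorem}[\cite{Peng}]
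If $\dim(M)\geq2$, then the relation $\alpha_k-\beta_k\to0$ on $[0,1]^\omega$
is Borel reducible to topological conjugacy on $\Diff(M)$.
\end{theorem}

\begin{proof}
Take a smooth $\phi$ with compact support in $(\frac12,1)$ and
$\phi(\frac34)=1$. The functions $\phi_k(t)=\phi(2^k(1-t))$, $k\geq0$, have
disjoint supports. For $x\in[0,1]^\omega$ put
$$
u_x=\sum_k x_k\phi_k,\qquad g_x=\sum_k x_k\,\eta^2\phi_k' .
$$
All derivatives of $\eta$ vanish at $1$, so the $C^r$ norm of $\eta^2\phi_k'$
is $O(2^{-k})$ for each $r$. Hence $x\mapsto g_x$ is a continuous map into $V$.
If $x_k-y_k\to0$, then $u_y-u_x$ is continuous on $\R$, and Lemma
\ref{conjugacy} shows that $f_{g_x}$ and $f_{g_y}$ are topologically conjugate.

Define $s_k$ by $\tau(s_k)=1-\frac34 2^{-k}$, and let
$m_k=\lfloor s_k\rfloor$. Then
$\int_0^{s_k}g_x(\tau(s))\,ds=u_x(\tau(s_k))-u_x(0)=x_k$, so
$\ell_{m_k}(g_x)=x_k+o(1)$. By Lemma \ref{invariant}, if $f_{g_x}$ and
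$f_{g_y}$ are topologically conjugate, then $x$ and $y$ converge along the same
sequences of indices tending to infinity.

Enumerate the rationals of $[0,1]$ as $(p_k)$, and put
$\alpha^*=(\alpha_0,p_0,\alpha_1,p_1,\dots)$. We claim that
$\alpha\mapsto f_{g_{\alpha^*}}$ is a reduction. If $\alpha_k-\beta_k\to0$, the
first paragraph gives a conjugacy. If not, choose increasing sequences $(i_j)$
and $(k_j)$ with $\alpha_{k_j}\to a$, $\beta_{k_j}\to b\neq a$ and
$p_{i_j}\to a$. Along the indices $2k_1,2i_1+1,2k_2,2i_2+1,\dots$ the sequence
$\alpha^*$ converges and $\beta^*$ does not, so there is no conjugacy.
\end{proof}

\section{Minimal diffeomorphisms on the 2-torus}\label{torus}

Let $\T=\R/\mathbb Z$. We replace the flow $(T_s)$ by a Liouville rotation, and
use the following classical criterion.

\begin{fact}[\cite{Parry}]\label{parry}
Let $\alpha$ be irrational and $c:\T\to\T$ continuous. If the map
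$(x,y)\mapsto(x+\alpha,y+c(x))$ of $\T^2$ is not minimal, then
$kc(x)=\psi(x+\alpha)-\psi(x)$ for some integer $k\neq0$ and some continuous
$\psi:\T\to\T$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{minimal}]
Fix a Liouville number $\alpha$, and fix $\beta$ such that $1,\alpha,\beta$ are
rationally independent. Let $W$ be the Fr\'echet space of smooth functions
$\T\to\R$ with mean zero. For $g\in W$ define an area-preserving diffeomorphism
$$
F_g(x,y)=(x+\alpha,\;y+\beta+g(x)).
$$
It depends continuously on $g$. It is minimal, since otherwise lifting the
equation of Fact \ref{parry} to $\R$ and integrating over $[0,1]$ would give
$k\beta\in\mathbb Z\alpha+\mathbb Z$.

Put $Lw(x)=w(x+\alpha)-w(x)$. The range of $L$ contains the trigonometric
polynomials in $W$, so it is dense. The map $(x,y)\mapsto(x,y+w(x))$ conjugates
$F_g$ to $F_{g+Lw}$. If the theorem fails, Lemma \ref{linear} therefore gives a
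comeager set $C\subset W$ such that the maps $F_g$, $g\in C$, are all
topologically conjugate.

Choose integers $1\leq q_1<q_2<\cdots$ with
$\delta_j=|e^{2\pi iq_j\alpha}-1|\leq q_j^{-j}$, and put
$$
\gamma(x)=\sum_j j\delta_j\cos(2\pi q_jx),\qquad
\gamma_n(x)=\sum_{m=0}^{n-1}\gamma(x+m\alpha).
$$
Then $\gamma\in W$. The Fourier coefficient of $\gamma_n$ at $q_j$ has modulus
$\frac j2|e^{2\pi inq_j\alpha}-1|$, whose supremum over $n$ is $j$. Hence
$\|\gamma_n\|_\infty$ is unbounded. Since
$\|\gamma_{n+1}-\gamma_n\|_\infty\leq\|\gamma\|_\infty$, it is unbounded on
every set of positive integers with bounded gaps. Let $\rho$ be the uniform
metric. As $F_0$ is a minimal rotation, each set
$\{n\geq1:\rho(F_0^n,\id)<1/k\}$ has bounded gaps. So we can choose $n_k$ with
$$
\rho(F_0^{n_k},\id)\to0\qquad\text{and}\qquad\|\gamma_{n_k}\|_\infty\geq1 .
$$

Uniform convergence to the identity is preserved by topological conjugacy. Thus
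the $G_\delta$ set $D=\{g\in W:\liminf_k\rho(F_g^{n_k},\id)=0\}$ contains $LW$,
and is comeager. Pick $g\in D\cap C\cap(C-\gamma)$. Along a subsequence of
$(n_k)$, the iterates of $F_g$ tend uniformly to the identity, and hence so do
those of its conjugate $F_{g+\gamma}$. But
$$
F_{g+\gamma}^{n_k}(x,y)=F_g^{n_k}(x,y)+(0,\gamma_{n_k}(x)),
$$
and $\gamma_{n_k}$, being continuous with mean zero and norm at least $1$,
takes one of the values $\pm\frac12$. So
$\rho(F_{g+\gamma}^{n_k},F_g^{n_k})\geq\frac12$ for all $k$, a contradiction.
\end{proof}

\end{document}
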